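\documentclass[11pt,a4paper]{article}

\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmno}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\define}[1]{\emph{#1}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\inv}{inv}

\title{A short proof of the singular Serre-Swan theorem via weak frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Garmendia, Miyamoto and Ryvkin proved that taking sections identifies the VB-tepui over a manifold $M$, a class of vector bundles whose rank may jump, with the locally finitely generated, global, fiber-determined $C^\infty(M)$-modules. We give a short, self-contained proof of their theorem. It rests on one local criterion: a diffeological bundle of vector spaces is a VB-tepui exactly when its plots through zero are combinations of finitely many fixed sections, with coefficients that vanish at the point in question. The criterion can be checked directly on the union of the fibers of a module, so the proof needs no bounded rank case, no classical Serre-Swan theorem, and no gluing of bundles.
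\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A vector bundle over a manifold $M$ can be rebuilt from its module of sections $Q$. Its fiber at $x$ is $Q/I_xQ$, where $I_x$ is the ideal of functions vanishing at $x$. This observation underlies the Serre-Swan theorem \cite{Swan62,Nes20}. The same quotients make sense for modules that are not projective, such as singular foliations, but their dimension may then jump, and their union need not be a manifold. Garmendia, Miyamoto and Ryvkin \cite{GMR25} described the resulting objects intrinsically, as the diffeological bundles they call \define{VB-tepui}, and proved the following.

\begin{thmno}[Theorem \ref{thm:main}; {\cite[Section 2.2]{GMR25}}]
Over any manifold $M$, taking global sections defines an equivalence of categories
\begin{equation*}
\Gamma\colon \{\text{VB-tepui over }M\}\longrightarrow
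\left\{\begin{gathered}\text{locally finitely generated, global,}\\ \text{fiber-determined }C^\infty(M)\text{-modules}\end{gathered}\right\}.
\end{equation*}
\end{thmno}

Their proof, the only one we know of, has three stages. It first identifies VB-tepui locally with quotients $V/D$ of vector bundles by smooth singular subbundles. It then treats bundles of bounded rank, using Ostrand's covering lemma \cite{Ost71} to find a global quotient presentation, and the classical Serre-Swan theorem to realize morphisms between presentations. Finally, it passes from modules to sheaves by \cite[Theorem 3.11]{NS03}, shows that being fiber-determined survives restriction to open sets, and glues the local bundles.

In this article we replace these stages with one criterion. We call sections $s_1,\dots,s_n$ a \define{weak frame} if every plot that passes through a zero vector at a parameter $u$ is, near $u$, a combination of the $s_i$ with smooth coefficients \emph{vanishing at $u$}. We show that a bundle is a VB-tepui if and only if it locally has weak frames. The vanishing condition is the geometric form of membership in $I_xQ$, and for this reason it can be used in both directions.
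\begin{itemize}
\item Applied to sections, it gives $E_x\cong\Gamma(E)/I_x\Gamma(E)$, so that a module map induces a bundle map fiber by fiber.
\item On the union $\coprod_x Q/I_xQ$, it holds for any local generators of $Q$ by a one-line identity. This produces the VB-tepui of $Q$ over all of $M$ at once.
\end{itemize}
The only tools are partitions of unity, the inverse function theorem, and the exponential map of an abelian Lie group. From \cite{GMR25} we take the definitions, and we assume none of its results.

Several ingredients are borrowed. The union of fibers appears in \cite{Nes20}, and its diffeology is due to Garmendia and Villatoro \cite{GV22}. The use of the inverse function theorem comes from \cite{GMR25}, and recovering morphisms fiber by fiber is the classical argument. Remarks \ref{rk:credit1} and \ref{rk:credit2} give details. What we add is the criterion, and the shortcut it allows.

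\subsection*{Overview}

Section \ref{sec:frames} fixes the diffeological vocabulary and characterizes VB-tepui by weak frames. Section \ref{sec:serre-swan} applies this characterization once in each direction, and deduces the theorem.

\section{VB-tepui as bundles with weak frames}
\label{sec:frames}

\subsection{Preliminaries on diffeological bundles}

Manifolds are Hausdorff and second-countable. For the basic notions of diffeology, see \cite{Igl13}. Subsets carry the subset diffeology, and every diffeological space carries its D-topology, in which a set is open when its preimage under each plot is open. In local arguments we call any smooth map from a manifold a plot. A \define{bump function} at $x\in M$ is a smooth function on $M$ that equals $1$ near $x$ and has support in as small a neighbourhood of $x$ as we need. Its product with a function or section defined near $x$ is extended by zero.

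A smooth map $\varphi\colon X\to Y$ is a \define{plotwise submersion} if, whenever a plot $p$ of $Y$ satisfies $p(u)=\varphi(x)$, there is a plot $\tilde p$ of $X$, defined near $u$, with $\varphi\tilde p=p$ and $\tilde p(u)=x$. A surjective plotwise submersion is a \define{local subduction}. Plotwise submersions are stable under composition, and under restriction to $\varphi^{-1}(Z)\to Z$ for any $Z\subseteq Y$. They are open maps: if $x$ lies in an open set $O$, then $\tilde p$ takes values in $O$ near $u$, so $p$ takes values in $\varphi(O)$ near $u$. An injective plotwise submersion is thus a diffeomorphism onto an open subset, since $\varphi^{-1}p=\tilde p$ near $u$. A plotwise submersion between manifolds has a local section through each point, so it is a submersion.

A \define{bundle of vector spaces} over a manifold $M$ is a smooth map $\pi\colon E\to M$ from a diffeological space, with a real vector space structure on each fiber $E_x$, such that the zero section $M\to E$, the addition $E\times_ME\to E$ and the scalar multiplication $\R\times E\to E$ are smooth. Morphisms are the smooth, fiberwise linear maps over the identity of $M$. We write $\Gamma(E)$ for the $C^\infty(M)$-module of smooth sections, and $E_U\coloneqq\pi^{-1}(U)$.

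\begin{defn}[{\cite[Sections 1.2 and 1.3]{GMR25}}]
A bundle of vector spaces $\pi\colon E\to M$ is a \define{VB-tepui} if:
\begin{itemize}
\item[(T1)] $\pi$ is a local subduction;
\item[(T2)] each $e\in E$, say $e\in E_m$, has a \define{minimal chart}, that is, a plotwise submersion $c\colon W\to E$ from an open subset of a Euclidean space, which has $e$ in its image and is injective on $W_m\coloneqq c^{-1}(E_m)$;
\item[(T3)] $E$ is second-countable, and its fibers are Hausdorff and second-countable.\footnote{It does not matter whether $E_m$ carries its own D-topology or the topology induced from $E$. The maps $c\colon W_m\to E_m$ of (T2) cover $E_m$ and are continuous and open for both, so the two topologies agree.}
\end{itemize}
\end{defn}

\subsection{Weak frames}

Let $\pi\colon E\to M$ be a bundle of vector spaces. Sections $s_1,\dots,s_n\in\Gamma(E)$, where $n\geq0$, define a smooth map
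\begin{equation*}
\Sigma\colon M\times\R^n\to E,\qquad \Sigma(x,\lambda)\coloneqq\sum_i\lambda_is_i(x).
\end{equation*}

\begin{defn}\label{def:frame}
The sections $s_1,\dots,s_n$ form a \define{weak frame} over an open set $U\subseteq M$ if, whenever a plot $p$ of $E$ satisfies $p(u)=0_x$ with $x\in U$, there are smooth functions $f_i$, defined near $u$, such that
\begin{equation}\label{eq:frame}
p=\sum_i f_i\cdot(s_i\circ\pi p)\ \text{ near }u,\qquad\text{and}\qquad f_1(u)=\dots=f_n(u)=0.
\end{equation}
\end{defn}

The coefficients need not be unique, and their vanishing at $u$ is a real restriction.

\begin{ex}
Start with the trivial line bundle over $\R$ and its constant section $s=1$. If we collapse each fiber except the one over $0$ to a point, then $s$ is a weak frame of the quotient. If we collapse only the fiber over $0$, then every plot of the quotient is still locally a multiple of $s$. But $s$ is not a weak frame, because $s(0)=0$, while $s=fs$ forces $f(0)=1$ by continuity.
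\end{ex}

By linearity, a condition at the zero vectors controls the whole bundle.

\begin{lem}\label{lem:subduction}
If $s_1,\dots,s_n$ is a weak frame over $U$, then $\Sigma\colon U\times\R^n\to E_U$ is a local subduction.
\end{lem}

\begin{proof}
Let $x\in U$ and $e\in E_x$. By \eqref{eq:frame}, applied to the plot $t\mapsto te$ at $t=0$, the vector $te$ lies in the span of the $s_i(x)$ for some $t\neq0$. Hence $\Sigma$ is surjective. If $p$ is a plot with $p(u)=\Sigma(x,\lambda)$, apply \eqref{eq:frame} to the plot $p-\sum_i\lambda_i\,(s_i\circ\pi p)$. The resulting coefficients $f=(f_i)$ give the lift $(\pi p,\lambda+f)$ of $p$ through $(x,\lambda)$.
\end{proof}

\begin{prop}\label{prop:criterion}
A bundle of vector spaces $E\to M$ is a VB-tepui if and only if it has a weak frame over some neighbourhood of each point $m\in M$.
\end{prop}

\begin{proof}
Suppose that $E$ is a VB-tepui, and let $c\colon W\to E$ be a minimal chart at $0_m=c(w)$. By (T1), $\pi c$ is a submersion, so $W_m$ is a manifold, of dimension $n$ say. The injective plotwise submersion $c\colon W_m\to E_m$ is a diffeomorphism onto an open neighbourhood of $0_m$. The translates of this neighbourhood cover $E_m$, so by (T3), $(E_m,+)$ is an abelian Lie group. Its exponential map $\exp\colon\R^n\to E_m$ is additive, hence $\Q$-linear. It is even $\R$-linear, because the continuous curves $t\mapsto\exp(t\lambda)$ and $t\mapsto t\exp(\lambda)$ agree on $\Q$.

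Using (T1) and a bump function, choose $s_1,\dots,s_n\in\Gamma(E)$ whose values at $m$ are the exponentials of the standard basis vectors. Then $\Sigma(m,\cdot)=\exp$. Lift $\Sigma$ along $c$ to a smooth map $\ell$, defined near $(m,0)$, with $\ell(m,0)=w$. It satisfies
\begin{equation*}
\pi c\circ\ell=\pr_1\qquad\text{and}\qquad \ell(m,\cdot)=(c|_{W_m})^{-1}\circ\exp .
\end{equation*}
Thus $T_{(m,0)}\ell$ maps $0\oplus\R^n$ isomorphically onto $T_wW_m$, and induces the identity on the quotient $T_mM$. It is therefore invertible, and $\ell$ is a local diffeomorphism at $(x,0)$ for all $x$ in a neighbourhood $U$ of $m$. Now let $p$ be a plot with $p(u)=0_x$ and $x\in U$. Lift $p$ along $c$ through $\ell(x,0)$, and compose with the local inverse of $\ell$. The result is a lift of $p$ along $\Sigma$ through $(x,0)$, which is what \eqref{eq:frame} asks for.

Conversely, suppose that weak frames exist locally. Among those over neighbourhoods of $m$, choose one with $n$ minimal. We claim that the $s_i(m)$ are linearly independent. If not, an invertible constant linear change of the $s_i$ gives a weak frame with $s_n(m)=0$. Applying \eqref{eq:frame} to the plot $s_n$ yields $s_n=\sum_if_is_i$ near $m$ with $f_i(m)=0$, and so
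\begin{equation*}
s_n=\sum_{i<n}\frac{f_i}{1-f_n}\,s_i\quad\text{near }m.
\end{equation*}
Substituting this in \eqref{eq:frame} shows that $s_1,\dots,s_{n-1}$ is a weak frame near $m$, contrary to minimality.

Shrink the domain $U$ of the weak frame to a coordinate neighbourhood of $m$. By Lemma \ref{lem:subduction} and the claim, $\Sigma\colon U\times\R^n\to E$ is a minimal chart at every point of $E_m$, which gives (T2). It restricts to a diffeomorphism $\R^n\cong E_m$, and countably many of these continuous open maps cover $E$, which gives (T3). Finally, each $e\in E_m$ is the value of a section $s=\sum_i\lambda_is_i$, and any plot $g$ of $M$ through $m$ lifts through $e$ to $s\circ g$. This gives (T1).
\end{proof}

\begin{rk}\label{rk:credit1}
Lifting $\Sigma$ along a minimal chart and inverting the lift is the method by which \cite[Section 1.3]{GMR25} obtains the local model $V/D$. There one starts from a basis of $E_m$. Starting from the exponential map also proves that the derivative along the fiber is invertible. The elimination of $s_n$ is the usual proof of Nakayama's lemma.
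\end{rk}

\section{The singular Serre-Swan theorem}
\label{sec:serre-swan}

\subsection{From bundles to modules}

We first recall the three conditions on modules. The notions of invisible element and of fiber-determined module go back to \cite{Nes20}, where such modules are called geometric.

\begin{defn}[{\cite[Sections 2.1 and 2.2]{GMR25}}]
A $C^\infty(M)$-module $Q$ is
\begin{itemize}
\item \define{fiber-determined} if its submodule of \define{invisible} elements $\inv(Q)\coloneqq\bigcap_{x\in M}I_xQ$ is zero;
\item \define{global} if $Q\cong\mathcal S(M)$ for some sheaf $\mathcal S$ of $C^\infty_M$-modules;
\item \define{locally finitely generated} if the sheafification $L(Q)$ of $U\mapsto S_U^{-1}Q$ is generated near each point by finitely many sections. Here $S_U\subseteq C^\infty(M)$ consists of the functions that vanish nowhere on $U$.
\end{itemize}
\end{defn}

The last condition can be stated without sheaves. The stalk of $L(Q)$ at $x$ is the localization of $Q$ at the maximal ideal $I_x$, and bump functions identify the corresponding localization of $C^\infty(M)$ with the ring of germs at $x$. Sections of $L(Q)$ are locally fractions, so local generators may be replaced by their numerators. Hence $Q$ is locally finitely generated if and only if each point has a neighbourhood $U$ and elements $q_1,\dots,q_n\in Q$ such that
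\begin{equation}\label{eq:gen}
\text{for all }q\in Q\text{ and }x\in U,\text{ there is }\chi\in C^\infty(M)\text{ with }\chi(x)\neq0\text{ and }\chi q\in\sum_iC^\infty(M)\,q_i.
\end{equation}

\begin{lem}\label{lem:sections}
Let $E$ be a VB-tepui. For each $x\in M$, evaluation $\Gamma(E)\to E_x$ is surjective with kernel $I_x\Gamma(E)$. The module $\Gamma(E)$ is locally finitely generated, global, and fiber-determined.
\end{lem}

\begin{proof}
By Proposition \ref{prop:criterion}, $M$ is covered by open sets $U$ over which there is a weak frame $s_1,\dots,s_n$. Let $x\in U$ and $s\in\Gamma(E)$. By Lemma \ref{lem:subduction}, the $s_i(x)$ span $E_x$, and $s=\sum_if_is_i$ near $x$ with smooth $f_i$. A bump function $\chi$ at $x$ gives $\chi s=\sum_i(\chi f_i)s_i$, which is \eqref{eq:gen}. If $s(x)=0$, then by \eqref{eq:frame} we may take $f_i(x)=0$, so
\begin{equation*}
s=(1-\chi)s+\sum_i(\chi f_i)s_i\in I_x\Gamma(E).
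\end{equation*}
Conversely, elements of $I_x\Gamma(E)$ vanish at $x$. In particular, an invisible section vanishes everywhere. Lastly, $\Gamma(E)$ is global because the smooth local sections of $E$ form a sheaf of $C^\infty_M$-modules.
\end{proof}

\subsection{From modules to bundles}

\begin{defn}
The \define{fiberspace} of a $C^\infty(M)$-module $Q$ is the set
\begin{equation*}
E(Q)\coloneqq\coprod_{x\in M}Q/I_xQ,
\end{equation*}
with its projection $\pi$ to $M$. For $q\in Q$, let $\hat q(x)$ be the class of $q$ in $Q/I_xQ$. A map $p$ into $E(Q)$ is a plot if $\pi p$ is smooth and $p$ is locally a finite sum
\begin{equation}\label{eq:plot}
p=\sum_jg_j\cdot(\hat r_j\circ\pi p),\qquad g_j\text{ smooth},\quad r_j\in Q.
\end{equation}
\end{defn}

This condition is local, holds for constant maps, and is stable under smooth reparametrization, so it defines a diffeology. It also holds for the zero section, and is stable under fiberwise sums and under multiplication by smooth functions. So $E(Q)$ is a bundle of vector spaces. Each $\hat q$ is a smooth section, and the map $q\mapsto\hat q$ is $C^\infty(M)$-linear because $f-f(x)\in I_x$ for every function $f$.

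\begin{lem}\label{lem:fiberspace}
If $Q$ is locally finitely generated, then $E(Q)$ is a VB-tepui.
\end{lem}

\begin{proof}
Let $q_1,\dots,q_n$ satisfy \eqref{eq:gen} over $U$. By Proposition \ref{prop:criterion}, it suffices to show that the $\hat q_i$ form a weak frame over $U$. Let $p$ be a plot with $p(u)=0_x$ and $x\in U$, written near $u$ as in \eqref{eq:plot}. The equation $p(u)=0_x$ means that $\sum_jg_j(u)r_j=\sum_kh_kt_k$ for finitely many $h_k\in I_x$ and $t_k\in Q$. Therefore, near $u$,
\begin{equation*}
p=\sum_j\bigl(g_j-g_j(u)\bigr)\cdot(\hat r_j\circ\pi p)+\sum_k(h_k\circ\pi p)\cdot(\hat t_k\circ\pi p),
\end{equation*}
and every coefficient here vanishes at $u$. Dividing by $\chi$ in \eqref{eq:gen} expresses each $\hat r_j$ and $\hat t_k$, near $x$, as a combination of the $\hat q_i$ with smooth coefficients. Substituting these expressions gives \eqref{eq:frame}.
\end{proof}

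\begin{rk}\label{rk:credit2}
The set $E(Q)$ is the pseudobundle of \cite{Nes20}. For sheaves of modules, the name fiberspace and the diffeology are from \cite[Section 2.3 of the arXiv version]{GV22}. That section also shows, for a singular foliation, that local generators define a subduction from a trivial bundle onto the fiberspace. Lemma \ref{lem:fiberspace} provides lifts through a prescribed point, as (T2) requires. In \cite[Section 3.1]{GMR25}, after the theorem is proved, it is noted that the VB-tepui of a singular foliation agrees with its fiberspace. That paper also mentions work in progress by Villatoro relating sheaves of modules to diffeological bundles, which we have not seen.
\end{rk}

\subsection{The equivalence}

It remains to compare morphisms, and to compute the sections of the fiberspace.

\begin{thm}\label{thm:main}
For every manifold $M$, the functor $\Gamma$ is an equivalence from the category of VB-tepui over $M$ to the category of locally finitely generated, global, fiber-determined $C^\infty(M)$-modules.
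\end{thm}

\begin{proof}
By Lemma \ref{lem:sections}, $\Gamma$ takes values in this category.

We first show that $\Gamma$ is fully faithful. Let $E$ and $E'$ be VB-tepui, and let $F\colon\Gamma(E)\to\Gamma(E')$ be a module map. It sends $I_x\Gamma(E)$ into $I_x\Gamma(E')$. So by Lemma \ref{lem:sections}, there is exactly one fiberwise linear map $\phi\colon E\to E'$ with $\phi\circ s=F(s)$ for all $s\in\Gamma(E)$. By Proposition \ref{prop:criterion} and Lemma \ref{lem:subduction}, any plot $p$ of $E$ is locally of the form $\sum_if_i\cdot(s_i\circ\pi p)$, with $f_i$ smooth and $s_i\in\Gamma(E)$. Then $\phi p$ is locally $\sum_if_i\cdot(F(s_i)\circ\pi p)$, which is a plot of $E'$. Hence $\phi$ is smooth.

We now show that $\Gamma$ is essentially surjective. Let $Q$ satisfy the three conditions. Since $Q$ is locally finitely generated, $E(Q)$ is a VB-tepui by Lemma \ref{lem:fiberspace}. Since $Q$ is fiber-determined, the module map
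\begin{equation*}
Q\to\Gamma(E(Q)),\qquad q\mapsto\hat q,
\end{equation*}
whose kernel is $\inv(Q)$, is injective. To see that it is surjective, let $s\in\Gamma(E(Q))$. Write $s$ locally as in \eqref{eq:plot}, and multiply the coefficients by bump functions. This gives an open cover $\{U_\alpha\}$ of $M$ and elements $q_\alpha\in Q$ with $s=\hat q_\alpha$ on $U_\alpha$. Let $\{\rho_\alpha\}$ be a subordinate partition of unity. Since $Q$ is global, we may assume $Q=\mathcal S(M)$ for a sheaf $\mathcal S$, and then the locally finite sum $q\coloneqq\sum_\alpha\rho_\alpha q_\alpha$ is an element of $Q$. For $x\in M$ and a compactly supported bump function $\chi$ at $x$, the sum $\chi q=\sum_\alpha\chi\rho_\alpha q_\alpha$ is finite. Taking its class in $Q/I_xQ$ gives
\begin{equation*}
\hat q(x)=\sum_\alpha\rho_\alpha(x)\,\hat q_\alpha(x)=s(x).
\end{equation*}
Thus $\hat q=s$, and $Q\cong\Gamma(E(Q))$.
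\end{proof}

\begin{rk}
If $Q$ is any module generated by finitely many elements $r_i$, the last step needs no sheaf: write $q_\alpha=\sum_if_{\alpha i}r_i$, and put $q\coloneqq\sum_i\bigl(\sum_\alpha\rho_\alpha f_{\alpha i}\bigr)r_i$. Hence $\Gamma(E(Q))\cong Q/\inv(Q)$. This recovers the statement of \cite{GMR25} that VB-tepui realize every finitely generated module up to its invisible elements.
\end{rk}

\end{document}
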